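\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathfrak A}
\newcommand{\G}{\mathcal G}
\newcommand{\LM}{{\mathbf L}}
\newcommand{\SM}{\mathtt s}
\newcommand{\Oo}{\mathscr O}
\newcommand{\TT}{\mathcal T}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Sector spaces of translation-invariant stabilizer codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

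\begin{abstract}
Cheng, Higson, Polo Ojito and Prodan classified the ground states of a Lagrangian stabilizer model under the hypothesis that its sector space is $T_0$, and conjectured that this hypothesis always holds. We disprove the conjecture and determine the translation-invariant codes for which it is true. For qudits of any dimension on $\Z^d$, all periodic stabilizer Hamiltonians of a code have a $T_0$ sector space if and only if $d\le2$ or the code is invertible. In these cases we list all pure ground states. A code with infinitely many point charges, such as Haah's cubic code, violates the conjecture for every periodic stabilizer Hamiltonian. For arbitrary admissible Lagrangian models, we remove the $T_0$ hypothesis from the description of the ground-state space as a closed convex hull, and we show that its failure forces ground states of types II and III.
\end{abstract}

\maketitle
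{\scriptsize\tableofcontents}

\section{Introduction}

A ground state of an infinite quantum spin system is a state whose energy cannot be lowered by a local operation. Even for commuting interactions, such a state need not minimize each interaction term, and few models have had all their ground states determined. Cha, Naaijkens and Nachtergaele did this for the abelian quantum doubles on the plane \cite{CNN}. For the three-dimensional toric code, Vadnerkar classified the ground-state sectors built from infinite flux strings \cite{Vad}. Thomsen showed that for generalized gauge actions on UHF algebras, the state space of any unital AF algebra can occur as the set of ground states \cite{Tho}. A general theory for stabilizer models was recently given by Cheng, Higson, Polo Ojito and Prodan \cite{CHPP}, using the groupoid methods of Laca, Larsen and Neshveyev \cite{LLN}. Their classification depends on a separation hypothesis, which is the subject of this paper.

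\medskip

We begin with their setting. Fix a non-trivial finite abelian group $G$ and a countably infinite set of qudits of dimension $|G|$, with quasi-local algebra $\A$. The Pauli module $P$ is the group of finitely supported $(G\oplus\widehat G)$-valued functions on the qudits, with its standard symplectic form $\omega$. Let $L=L^\perp$ be a Lagrangian subgroup. A generating set $\LM$ of $L$ is \emph{admissible} if each element of $P$ pairs non-trivially with only finitely many generators. It defines the dynamics with formal Hamiltonian
$$H_\LM\;=\;\sum_{l\in\LM}(1-P_l),$$
where $P_l$ projects onto the fixed vectors of the stabilizer labeled by $l$. We write $\mathfrak G_\LM$ for the set of ground states and $\partial_e\mathfrak G_\LM$ for the pure ones.

A character $\chi\in\widehat L$ is a configuration of excitations, and $\supp\chi\subseteq\LM$ is the set of generators that it violates. Let $\Xi\subseteq\widehat L$ be the group of finitely supported configurations. Let $N\subseteq\Xi$ be the subgroup created by Pauli operators, so that $N\cong P/L$ through $\omega$. Adding $\eta\in\Xi$ to $\chi$ changes the energy by
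\begin{equation}\label{eq:cocycle}
c_\LM(\eta,\chi)\;=\;|\supp(\chi+\eta)\cap\supp\eta|-|\supp\chi\cap\supp\eta|.
\end{equation}
The \emph{boundary set} is the compact set
$$Z_\LM\;=\;\{\chi\in\widehat L\mid c_\LM(\nu,\chi)\ge0\ \text{ for all }\nu\in N\}.$$
It is partitioned into orbits $\Oo_\gamma$, its non-empty intersections with the cosets of $N$. The \emph{sector space} $\Gamma_\LM$ is the set of orbits with the quotient topology. Each unit vector $\xi\in\ell^2(\Oo_\gamma)$ defines a pure ground state $\SM_{\gamma,\xi}$, which we call an \emph{orbit state}.

The classification theorem \cite[Theorem 1.5]{CHPP} says that if $\Gamma_\LM$ is $T_0$, then all pure ground states are orbit states and $\mathfrak G_\LM$ is their closed convex hull. The hypothesis is verified there for the planar quantum doubles, the color code and an Ising chain. It is conjectured to hold for all admissible Lagrangian models \cite[Conjecture 5.6]{CHPP}.

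Our first result shows what happens without it. Call $\chi\in Z_\LM$ \emph{flexible} if there are infinitely many non-zero $\nu_i\in N$, with pairwise disjoint supports, such that $c_\LM(\nu_i,\chi)=0$.

\begin{theorem}\label{thm:general}
Let $\LM$ be an admissible generating set of a Lagrangian subgroup. The orbit states are weak-$*$ dense in $\partial_e\mathfrak G_\LM$, and $\mathfrak G_\LM$ is their weak-$*$ closed convex hull. Moreover, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\Gamma_\LM$ is $T_0$;
\item every pure ground state is an orbit state;
\item no element of $Z_\LM$ is flexible.
\end{enumerate}
If they fail, then $\mathfrak G_\LM$ has a closed face affinely homeomorphic to the state space of the CAR algebra, and it contains factor states of types {\rm II} and {\rm III}.
\end{theorem}

The proof, in Section~\ref{sec:general}, is a concrete form of the Glimm--Effros dichotomy \cite{Gli,Eff}. One of Vadnerkar's monotone strings is flexible, so the conjecture already fails for the three-dimensional toric code (Section~\ref{sec:toric}). The real problem is therefore to find the codes for which it holds.

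\medskip

Suppose now that $\Z^d$ acts freely on the qudits with finitely many orbits, and that $L$ is invariant. We then call $L$ a \emph{translation-invariant Lagrangian code on $\Z^d$}. A generating set $\LM\subseteq L\setminus\{0\}$ is \emph{periodic} if it is a finite union of orbits of a finite-index subgroup of $\Z^d$. Such sets exist and are admissible, and they all give the same group $\Xi$. Let $n$ be the exponent of $G$ and put $R=\Z_n[\Z^d]$. The \emph{charge modules} of Haah \cite{Haah13} and of Ruba and Yang \cite{RY} are
$$Q\;=\;Q^0\;=\;\Xi/N,\qquad Q^i\;=\;\Ext^i_R(L,R)\quad(i\ge1).$$
The elements of $Q$ are the point charges. The code is called \emph{invertible} if all its charge modules vanish; see \cite{GS}. Our main result is the following dichotomy.

\begin{theorem}\label{thm:main}
Let $L$ be a translation-invariant Lagrangian code on $\Z^d$.
\begin{enumerate}[\rm(i)]
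\item Suppose that $d\le2$ or that $L$ is invertible. Then $Q$ is finite. For every periodic $\LM$ we have $Z_\LM\subseteq\Xi$, the space $\Gamma_\LM$ is $T_0$ and in bijection with $Q$, and the orbit states give a bijection
$$\bigsqcup_{\gamma\in Q}\mathbb P\big(\ell^2(\Oo_\gamma)\big)\;\cong\;\partial_e\mathfrak G_\LM .$$
Here $\Oo_\gamma$ consists of the configurations of charge $\gamma$ with the fewest violated generators. In particular, an invertible code has exactly one ground state.
\item Suppose that $d\ge3$ and that $L$ is not invertible. Then for every periodic $\LM$ we have $Z_\LM\not\subseteq\Xi$, and $\Gamma_\LM$ is infinite. For some periodic $\LM$, the space $\Gamma_\LM$ is not $T_0$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:periodic}. Part (i) extends the planar classifications of \cite{CNN,CHPP} to all translation-invariant Lagrangian codes in the plane, with composite qudit dimensions and redundant generators allowed. The finiteness of $Q$ in the plane is due to \cite{Haah13,RY}; what we add is that every ground state has finite energy. Part (ii) shows that the range in part (i) cannot be enlarged.

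The generating set that we construct for part (ii) may have a larger unit cell than the code. For fracton codes no special choice is needed.

\begin{theorem}\label{thm:fracton}
Let $L$ be a translation-invariant Lagrangian code on $\Z^d$. If $Q$ is infinite, then $\Gamma_\LM$ fails to be $T_0$ for every periodic $\LM$.
\end{theorem}

The difficulty is to find exact degeneracies for an arbitrary Hamiltonian when no excitation can move. In Section~\ref{sec:fracton} we obtain them by permuting widely separated length scales. This relies on the theorem of Dong and Shafrir on $S$-unit equations in modules \cite{DS}, which extends work of Derksen and Masser \cite{DM}.

In three dimensions we can also settle the remaining case for qubits, and more generally when $n$ is square-free.

\begin{theorem}\label{thm:three}
Let $L$ be a translation-invariant Lagrangian code on $\Z^3$, and let $n$ be square-free. Then $\Gamma_\LM$ is $T_0$
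\begin{enumerate}[\rm(i)]
\item for every periodic $\LM$, if $Q=0$;
\item for some but not all periodic $\LM$, if $Q$ is finite and non-zero;
\item for no periodic $\LM$, if $Q$ is infinite.
\end{enumerate}
\end{theorem}

This is proved in Section~\ref{sec:applications}, where we also show that one non-periodic term can destroy the $T_0$ property in the plane. We leave one question open. If $d\ge4$, or if $d=3$ and $n$ is not square-free, we do not determine which non-invertible codes with finite $Q$ have \emph{at least one} periodic generating set with a $T_0$ sector space.

\section{Ground states without the $T_0$ hypothesis}\label{sec:general}

This section treats arbitrary admissible Lagrangian models. Throughout the paper, groups are written additively and the $n$-th roots of unity are identified with $\Z_n$. A configuration is then a function $\LM\to\Z_n$ that respects the relations among the generators. The \emph{weight} $|y|$ of a function $y$ on $\LM$ is the size of its support.

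\subsection{The boundary groupoid}

Let $\G_L=\widehat L\rtimes N$ be the transformation groupoid and let $\G^b_\LM$ be its reduction to $Z_\LM$. The algebra $C^*\G_L$ is generated by $C(\widehat L)$ and unitaries $V_\nu$, $\nu\in N$. On $\ell^2(\chi+N)$ these act by multiplication and by translation. The cocycle identity for \eqref{eq:cocycle} shows that the orbit of $\chi\in Z_\LM$ is $\{\chi+\nu\mid \nu\in N,\ c_\LM(\nu,\chi)=0\}$. We use the following results from \cite[Theorems 1.3, 1.5 and 5.2]{CHPP}; the second is an application of \cite{LLN}.

\begin{theorem}[\cite{CHPP}]\label{thm:CHPP}
With the notation above:
\begin{enumerate}[\rm(a)]
\item $\A\cong C^*\G_L$, with the dynamics induced by $c_\LM$.
\item $\G^b_\LM$ is \'etale, and restriction of functions from $\G_L$ to $\G^b_\LM$ induces an affine homeomorphism from the state space of $C^*\G^b_\LM$ onto $\mathfrak G_\LM$.
\item The vector states $\SM_{\gamma,\xi}$, for $\xi\in\ell^2(\Oo_\gamma)\subseteq\ell^2(\Oo_\gamma+N)$, define an injection $\bigsqcup_\gamma\mathbb P(\ell^2(\Oo_\gamma))\to\partial_e\mathfrak G_\LM$. It is onto if $\Gamma_\LM$ is $T_0$.
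\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:dense}
The orbit states have closed convex hull $\mathfrak G_\LM$ and are dense in $\partial_e\mathfrak G_\LM$.
\end{proposition}

\begin{proof}
Since $N$ is locally finite, $\G^b_\LM$ is an increasing union of compact open subgroupoids, and so it is amenable. The sum of its regular representations on the spaces $\ell^2(\Oo_\gamma)$ is therefore faithful. Hence the top of the spectrum of a self-adjoint element of $C^*\G^b_\LM$ is the supremum of its values on the corresponding vector states. The first claim follows from the Hahn--Banach theorem and Theorem~\ref{thm:CHPP}(b). The second follows from Milman's converse to the Krein--Milman theorem.
\end{proof}

\subsection{Flexible configurations}

\begin{proposition}\label{prop:CAR}
If $Z_\LM$ has a flexible element, then $\mathfrak G_\LM$ has a closed face affinely homeomorphic to the state space of the CAR algebra. This face contains a pure state that is not an orbit state, as well as factor states of types {\rm II} and {\rm III}.
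\end{proposition}

\begin{proof}
Let $\chi$ and $\nu_1,\nu_2,\dots$ be as in the definition of flexibility. For $\epsilon\in\{0,1\}^k$ put $\chi_\epsilon=\chi+\sum_{i\le k}\epsilon_i\nu_i$. Energy changes on disjoint supports add, so $\chi_\epsilon$ lies in the orbit of $\chi$.

Exhaust $\LM$ by increasing finite sets $F_k$ that contain $\supp\nu_i$ for $i\le k$ and miss it for $i>k$. Let $\Pi_\epsilon\in C(\widehat L)$ be the indicator function of the configurations that agree with $\chi_\epsilon$ on $F_k$. The elements
$$e_{\epsilon,\epsilon'}\;=\;V_{\chi_\epsilon-\chi_{\epsilon'}}\Pi_{\epsilon'},\qquad \epsilon,\epsilon'\in\{0,1\}^k,$$
are matrix units of a subalgebra $\mathcal M_k\cong{\rm M}_2^{\otimes k}$ with unit $\Pi^k=\sum_\epsilon\Pi_\epsilon$. They satisfy
$$\Pi^{k+1}e_{\epsilon,\epsilon'}\Pi^{k+1}\;=\;e_{\epsilon0,\epsilon'0}+e_{\epsilon1,\epsilon'1}.$$
The set $\mathfrak F$ of states with $\SM(\Pi^k)=1$ for all $k$ is a closed face of the state space of $\A$. The restrictions of $\SM\in\mathfrak F$ to the algebras $\mathcal M_k$ are compatible, so they define a state $\psi_\SM$ of ${\rm M}_2^{\otimes\infty}$. The map $\SM\mapsto\psi_\SM$ is affine and continuous.

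To see that it is injective, take $\nu\in N$ and a locally constant $f\in C(\widehat L)$. Choose $k$ so that $\supp\nu\subseteq F_k$ and $f$ depends only on the values on $F_k$. Then $\Pi_\epsilon V_\nu f\Pi_{\epsilon'}$ vanishes unless $\nu=\chi_\epsilon-\chi_{\epsilon'}$, in which case it is a multiple of $e_{\epsilon,\epsilon'}$. So $\psi_\SM$ determines $\SM(V_\nu f)=\SM(\Pi^kV_\nu f\Pi^k)$.

The orbit states of vectors supported on $\{\chi_\epsilon\mid\epsilon\in\{0,1\}^k\}$ lie in $\mathfrak F\cap\mathfrak G_\LM$, and they restrict to all pure states of $\mathcal M_k$. The image of the compact convex set $\mathfrak F\cap\mathfrak G_\LM$ is therefore the whole state space of ${\rm M}_2^{\otimes\infty}$. By injectivity, $\mathfrak F\subseteq\mathfrak G_\LM$, and $\SM\mapsto\psi_\SM$ is an affine homeomorphism.

The pure product state defined by the vector $(1,1)/\sqrt2$ corresponds to a pure ground state with $\SM(\Pi_\epsilon)=2^{-k}$. Its restriction to $C(\widehat L)$ is a measure without atoms, whereas orbit states give atomic measures.

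Finally, $\mathfrak F$ is a face, so the positive functionals dominated by multiples of $\SM$ correspond to those dominated by multiples of $\psi_\SM$. This gives a unital order isomorphism between the commutants of the two GNS representations, which is a Jordan isomorphism by \cite{Kad}. If $\psi_\SM$ is the trace or a Powers state, then $\SM$ is a factor state of type II or III, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Theorem~\ref{thm:CHPP}(c) and the two propositions, only (iii)$\Rightarrow$(i) remains. Let $\chi\in Z_\LM$. A maximal family of disjointly supported non-zero $\nu\in N$ with $c_\LM(\nu,\chi)=0$ is finite. Let $U\subseteq Z_\LM$ be the open set of configurations that agree with $\chi$ on the union of these supports. Then $U$ meets the orbit of $\chi$ only in $\chi$. Any other orbit either misses $U$ or meets $U\setminus\{\chi\}$. The quotient map to $\Gamma_\LM$ is open because $\G^b_\LM$ is \'etale. Hence the image of $U$ or of $U\setminus\{\chi\}$ is an open set that contains exactly one of the two orbits.
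\end{proof}

\begin{remark}\label{rem:finite}
A flexible configuration has infinite support, since by \eqref{eq:cocycle} each $\supp\nu_i$ must meet $\supp\chi$. \hfill$\blacktriangleleft$
\end{remark}

\section{Translation-invariant codes}\label{sec:periodic}

In this section and the next, $L$ is a translation-invariant Lagrangian code on $\Z^d$. We show that the energy of ground states is controlled by the exactness of a complex of $R$-modules. We write $x^v\in R$ for translation by $v\in\Z^d$, and $B_r=[-r,r]^d\cap\Z^d$.

\subsection{Charge modules}

Let $\LM$ be a periodic generating set that is invariant under all of $\Z^d$. Choose a resolution $\cdots\to F_1\to F_0\to L\to0$ by finitely generated free $R$-modules, where $F_0$ has $\Z_n$-basis $\LM$. The Pontryagin dual $\overline C{}^i$ of $F_i$ is the compact group of all functions from $\Z^d$ to a finite power of $\Z_n$. Let $C^i\subseteq\overline C{}^i$ be the free $R$-module of finitely supported functions. The dual maps $\delta$ have finite range, and
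$$\widehat L\;=\;\ker(\delta\colon\overline C{}^0\to\overline C{}^1),\qquad \Xi\;=\;\ker(\delta\colon C^0\to C^1).$$
In particular, each generator has a position in $\Z^d$, and distances between supports refer to these positions.

Taking constant coefficients identifies $\Hom_R(F_i,R)$ with $C^i$, up to the automorphism $x^v\mapsto x^{-v}$ of $R$, which plays no role below. So $Q^i=H^i(C^\bullet)$ for $i\ge1$. The complex $C^\bullet$ does not change when $\Z^d$ is replaced by a subgroup of finite index, and hence neither do the groups $Q^i$. When studying one periodic $\LM$, we may therefore assume that it is $\Z^d$-invariant.

The ring $R$ is Gorenstein, and its maximal ideals have height $d$ and finite residue fields. We need two standard consequences for a finitely generated module $M$ \cite[Chapter 3]{BH}.
\begin{enumerate}[(E1)]
\item $\Ext^i_R(M,R)$ vanishes at all primes of height less than $i$. It is thus finite for $i=d$ and zero for $i>d$.
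\item If $M$ is finite and non-zero, then $\Ext^d_R(M,R)\ne0$.
\end{enumerate}
We call $M$ \emph{maximal Cohen--Macaulay} (MCM) if $\Ext^i_R(M,R)=0$ for all $i\ge1$. By (E1) and dimension shifting, this holds whenever there is an infinite exact sequence
\begin{equation}\label{eq:cores}
0\longrightarrow M\longrightarrow E^0\longrightarrow E^1\longrightarrow\cdots
\end{equation}
with finitely generated free modules $E^i$. This applies to $R/mR$ for $m\mid n$, using multiplication by $m$ and $n/m$ alternately, and hence to $P$.

The next lemma follows the homological arguments of \cite{RY}.

\begin{lemma}\label{lem:hom}
The charge modules have the following properties.
\begin{enumerate}[\rm(a)]
\item $Q^i$ vanishes at all primes of height less than $i+2$.
\item $Q$ is finite and $L$ is MCM if and only if $d\le2$ or $L$ is invertible.
\item If $d=3$ and $Q=0$, then $L$ is invertible.
\end{enumerate}
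\end{lemma}

\begin{proof}
Dualize $0\to L\to P\to N\to0$, identifying $\Hom_R(P,R)$ with $P$ through $\omega$. Since $N\subseteq C^0$, we obtain
$$Q^i\;\cong\;\Ext_R^{i+1}(N,R)\;\cong\;\Ext_R^{i+2}(C^0/N,R),\qquad i\ge0.$$
With (E1), this proves (a) and the ``if'' part of (b).

Conversely, let $d\ge3$, let $Q$ be finite and let $L$ be MCM. Then $0\to\Xi\to C^0\to C^1\to\cdots$ is exact, so $\Xi$ is MCM. From $0\to N\to\Xi\to Q\to0$ we get $\Ext^d_R(Q,R)\cong\Ext^{d-1}_R(N,R)\cong Q^{d-2}=0$. So $Q=0$ by (E2).

In case (c), $C^0/N$ embeds in $C^1$. Hence $Q^1\cong\Ext^4_R(C^1/\delta C^0,R)=0$, and the higher modules vanish by (a).
\end{proof}

\subsection{Local preimages}

\begin{definition}
A homomorphism of finitely generated free $R$-modules has \emph{local preimages} if there is $\rho$ such that every $z$ in its image has a preimage supported within distance $\rho$ of $\supp z$.
\end{definition}

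\begin{lemma}\label{lem:local}
Consider sequences of finitely generated free $R$-modules.
\begin{enumerate}[\rm(a)]
\item If $E''\to E\to E'$ is exact and the second map has local preimages, then so does the first.
\item If $E^0\to E^1\to E^2\to\cdots$ is exact in all positive degrees, then each of its maps has local preimages.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote all the maps by $\delta$, and let ``near'' mean within a distance independent of the element considered. Let $\delta z=0$, fix a coordinate $j$, and let $z_t$ be the restriction of $z$ to $\{v_j\le t\}$ for $t\in\Z$. Then $\delta z_t=-\delta(z-z_t)$ is supported near $\supp z$ and near the hyperplane $v_j=t$. Suppose that it has a preimage $w_t$ supported near its own support. In particular $w_t=0$ for large $|t|$. Then
\begin{equation}\label{eq:slice}
z\;=\;\sum_t y_t,\qquad y_t\;=\;(z_t-w_t)-(z_{t-1}-w_{t-1}),
\end{equation}
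where $\delta y_t=0$ and $y_t$ is supported near $\supp z$ and near the hyperplane $v_j=t$.

(a) Apply \eqref{eq:slice} in each coordinate in turn. This writes $z\in\ker(E\to E')$ as a sum of elements of the kernel that have bounded diameter and lie near $\supp z$. There are finitely many such elements up to translation, and we fix a preimage for each.

(b) We prove the following by induction on $j$. For every $i\ge1$ and every $b$, a cocycle $z\in E^i$ whose support has width at most $b$ in the coordinates $j+1,\dots,d$ has a preimage supported near $\supp z$. The implied distance may depend on $i$ and $b$. For $j=0$ there are finitely many $z$ up to translation. For $j\ge1$, slice in the coordinate $j$. The inductive hypothesis in degree $i+1$ provides the $w_t$, and in degree $i$ it provides preimages of the $y_t$. The case $j=d$ is the assertion.
\end{proof}

\subsection{Ground states of finite energy}

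Suppose that $Q$ is finite, and choose $\kappa$ so that every charge has a representative of weight at most $\kappa$. Given $\eta\in\Xi$, there is $\eta'\in\Xi$ with $|\eta'|\le\kappa$ and $\eta+\eta'\in N$. Adding $\eta'$ raises the energy by at most $\kappa$, so
\begin{equation}\label{eq:kappa}
c_\LM(\eta,\chi)\;\ge\;-\kappa,\qquad \eta\in\Xi,\ \chi\in Z_\LM.
\end{equation}

\begin{proposition}\label{prop:finite}
If $Q$ is finite and $L$ is MCM, then $|\chi|\le\kappa$ for all $\chi\in Z_\LM$.
\end{proposition}

\begin{proof}
Let $\chi_r\in C^0$ be the restriction of $\chi$ to $B_r$. Since $\delta\chi_r=-\delta(\chi-\chi_r)$, there is a constant $a\ge1$ such that $\delta\chi_r$ is supported within distance $a$ of $\supp(\chi_{r+a}-\chi_r)$. By Lemma~\ref{lem:local}(b), there is $w\in C^0$ with
$$\delta w\;=\;\delta\chi_r,\qquad |w|\;\le\;A\big(|\chi_{r+a}|-|\chi_r|\big),$$
where $A>0$ does not depend on $r$. Now $\eta=w-\chi_r$ lies in $\Xi$, and $c_\LM(\eta,\chi)\le|w|-|\chi_r|$. Together with \eqref{eq:kappa}, this gives
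$$|\chi_{r+a}|-\kappa\;\ge\;(1+A^{-1})\big(|\chi_r|-\kappa\big).$$
If $|\chi_r|>\kappa$ for some $r$, then $|\chi_r|$ grows exponentially. This contradicts $|\chi_r|=O(r^d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Lemma~\ref{lem:hom} and Proposition~\ref{prop:finite} give $Z_\LM\subseteq\Xi$. On $\Xi$ we have $c_\LM(\nu,\chi)=|\chi+\nu|-|\chi|$. So $Z_\LM$ consists of the elements of least weight in each coset of $N$ in $\Xi$, and there is one orbit for each coset. No element is flexible, by Remark~\ref{rem:finite}. Now apply Theorems~\ref{thm:general} and \ref{thm:CHPP}(c). If $Q=0$, then $Z_\LM=\{0\}$.
\end{proof}

\subsection{Ground states of infinite energy}

The next proposition does not use the Lagrangian condition. It holds for any submodule $L$ of $P$ with a periodic generating set, where $\Xi$ again denotes the finitely supported characters.

\begin{proposition}\label{prop:infinite}
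If $L$ is not MCM, then there is $\chi\in\widehat L\setminus\Xi$ with $c_\LM(\eta,\chi)\ge0$ for all $\eta\in\Xi$.
\end{proposition}

\begin{proof}
We first show that $\delta\colon C^0\to C^1$ does not have local preimages. Suppose that it does. A free resolution of $\Xi$ extends it to an exact sequence $\cdots\to C^{-2}\to C^{-1}\to C^0\to C^1$ of finitely generated free modules. All its maps have local preimages, by Lemma~\ref{lem:local}(a).

The corresponding sequence $\overline C{}^\bullet$ of arbitrary functions is then exact in degrees $i\le0$. Indeed, let $z\in\overline C{}^i$ with $\delta z=0$, and let $z_r$ be its restriction to $B_r$. Then $\delta z_r$ has a preimage $w_r$ supported within a fixed distance of the boundary of $B_r$. The elements $z_r-w_r$ lie in $\delta C^{i-1}$ and converge to $z$, and $\delta\overline C{}^{i-1}$ is compact. Pontryagin duality now gives an exact sequence $F_1\to F_0\to F_{-1}\to\cdots$ of finitely generated free modules. The cokernel of its first map is $L$. So $L$ has a coresolution \eqref{eq:cores} and is MCM, a contradiction.

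Hence for each $k$ there is $z_k\in\delta C^0$ such that every preimage of $z_k$ is non-zero at some point at distance more than $k$ from $\supp z_k$. Choose a preimage $y_k$ of least weight, and translate such a point to the origin. A subsequence of $(y_k)$ converges to some $\chi\ne0$ with $\delta\chi=0$. For $\eta\in\Xi$ and large $k$ in this subsequence, $c_\LM(\eta,\chi)=|y_k+\eta|-|y_k|\ge0$. Finally, $\chi\notin\Xi$, since otherwise $\eta=-\chi$ would lower the energy.
\end{proof}

\begin{proposition}\label{prop:split}
If $L$ is not MCM, then $Z_\LM$ has a flexible element for some periodic $\LM$.
\end{proposition}

\begin{proof}
Let $m$ be the exponent of $L$, and let $l_0\in L$ have order $m$. Since $\omega$ is non-degenerate, there is $\nu\in N$ such that $\nu(l_0)$ has order $m$. Every character of $L$ takes values in the group generated by $\nu(l_0)$. After replacing $\Z^d$ by a subgroup of finite index, we have $\nu(x^vl_0)=0$ for all $v\ne0$. It follows that
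$$L\;=\;L'\oplus Rl_0,\qquad L'\;=\;\bigcap_v\ker(x^v\nu),\qquad Rl_0\;\cong\;R/mR.$$
So $L'$ is not MCM. Choose an invariant periodic generating set $\LM'$ of $L'$, let $\chi$ be given by Proposition~\ref{prop:infinite} for $\LM'$, and extend $\chi$ by zero on $Rl_0$. There is $l_1\in\LM'$ such that $\chi(x^vl_1)\ne0$ for infinitely many $v$.

Form $\LM$ from $\LM'$ by replacing each $x^vl_1$ with the pair $x^vl_0$, $x^v(l_1-l_0)$. This is a periodic generating set of $L$. Any character that violates $x^vl_1$ violates at least one member of the pair. The character $\chi$ violates exactly one member if $\chi(x^vl_1)\ne0$, and none otherwise. Hence $c_\LM(\eta,\chi)\ge c_{\LM'}(\eta|_{L'},\chi|_{L'})\ge0$ for all $\eta\in N$, so $\chi\in Z_\LM$.

When $\chi(x^vl_1)\ne0$, let $\nu_v$ be the multiple of $x^v\nu$ with $\nu_v(x^vl_0)=\chi(x^vl_1)$. Its support is the pair at $v$, and it moves the violation from one member to the other. Thus $\chi$ is flexible.
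\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Lemma~\ref{lem:hom}(b), either $L$ is not MCM or $Q$ is infinite. In the first case use Propositions~\ref{prop:infinite} and \ref{prop:split}. In the second use Remark~\ref{rem:finite} and Theorem~\ref{thm:fracton}, which is proved independently below. In both cases, by Theorem~\ref{thm:general}, some $\Gamma_\LM$ is not $T_0$, and every $Z_\LM$ contains a configuration $\chi\notin\Xi$.

Suppose that $\Gamma_\LM$ is finite. Then some subgroup $m\Z^d$ fixes the orbit of $\chi$, so $x^{me_j}\chi-\chi$ has finite support for $j=1,\dots,d$. Since $d\ge2$, it follows that $\chi$ agrees with a periodic function outside a finite set. This function is non-zero, so $\chi$ has at least a constant times $r^d$ violations in $B_r$ for large $r$. Extend $\chi$ to a character of $P$. On the labels supported in $B_r$, it is given by pairing with an element of $P$ supported in $B_r$. Subtracting the corresponding element of $N$ leaves only $O(r^{d-1})$ violations in and near $B_r$, and changes nothing further out. This lowers the energy for large $r$, a contradiction.
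\end{proof}

\section{Codes with infinitely many charges}\label{sec:fracton}

Here we prove Theorem~\ref{thm:fracton}. Let $Q$ be infinite and fix a $\Z^d$-invariant periodic $\LM$. We look for two different configurations of least weight with the same charge, and then place infinitely many copies of one of them so that no energy can be saved.

\subsection{A quotient of the charge module}

Choose a prime $p$ such that the $p$-primary part $Q_p$ is infinite. Let $p^e$ be the $p$-part of $n$, and let $\Xi_p$ be the $p$-primary part of $\Xi$. For each associated prime $\pp$ of $Q_p$, put
$$\Delta_\pp\;=\;\{v\in\Z^d\mid x^v\text{ is a root of unity in }R/\pp\}.$$
The quotients $\Z^d/\Delta_\pp$ are torsion-free, and they are not all zero because $Q_p$ is infinite. Let $\Delta\ne\Z^d$ be a minimal one among the $\Delta_\pp$. Let $M$ be the quotient of $Q_p$ by the elements killed by some product of binomials $x^v-1$ with $v\notin\Delta$.

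The associated primes of $M$ are those of $Q_p$ that contain no such binomial, that is, those with $\Delta_\pp=\Delta$. So $M\ne0$, and it has two further properties.
\begin{enumerate}[(M1)]
\item $x^v-1$ is injective on $M$ for every $v\notin\Delta$.
\item A finite-index subgroup of $\Delta$ acts trivially on $M$.
\end{enumerate}
For (M2), note that if $v\in\Delta$, then some power of $x^v$ is unipotent on $M$. It therefore has finite order, because $p^eM=0$.

For $a,b\in\Xi_p$, write $a\equiv b$ if they have the same image in $M$. Call $a$ a \emph{leader} if it has least weight in its congruence class. Every leader lies in $Z_\LM$. Indeed, if $\nu\in N$ has $p$-primary component $\nu_p$, then $|a+\nu|\ge|a+\nu_p|\ge|a|$.

\subsection{Patterns}

For a power $q>1$ of $p$, put $\TT_q=\{q,q^2,q^3,\dots\}$. A statement about $T=(T_1,\dots,T_k)$ holds \emph{identically} if it holds on $\TT_q^k$ for some $q$. By replacing $q$ with a power, we can make all differences of elements of $\TT_q$ divisible by any given positive integer.

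\begin{definition}
A \emph{pattern} in $k$ variables is a finite sum
$$Y(T)\;=\;\sum_jx^{\phi_j(T)}h_j,\qquad \phi_j(T)\;=\;u_{j0}+T_1u_{j1}+\dots+T_ku_{jk},$$
with $h_j\in\Xi_p$ and $u_{ji}\in\Q^d$, such that $\phi_j(T)\in\Z^d$ identically. The \emph{slope} of the $j$-th term is $(u_{j1},\dots,u_{jk})$.
\end{definition}

Equality and congruence of patterns are understood identically. Terms with the same slope can be merged, so we may take the slopes distinct and the $h_j$ non-zero. We then define the weight $|Y|=\sum_j|h_j|$. Along the sequence
$$T^{(m)}\;=\;(\tau,\tau^2,\dots,\tau^k),\qquad\tau=p^{m!},$$
terms with different slopes drift apart. Hence $|Y(T^{(m)})|=|Y|$ for large $m$. In particular, two patterns that agree at $T^{(m)}$ for all large $m$ are equal. A pattern is \emph{minimal} if no congruent pattern has smaller weight.

To compare minimal patterns with leaders we use \cite[Theorem 1.3]{DS}.

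\begin{theorem}[\cite{DS}]\label{thm:DS}
Let $M$ be a finitely generated $\Z_{p^e}[\Z^d]$-module, and let $m_1,\dots,m_J\in M$. The set of $(z_1,\dots,z_J)\in\Z^{dJ}$ with $\sum_jx^{z_j}m_j=0$ is a finite union of sets of the form
\begin{equation}\label{eq:normal}
\{w_0+t_1w_1+\dots+t_rw_r+\theta\mid t_s\in\{1\}\cup\TT_{q_0},\ \theta\in\Theta\},
\end{equation}
where $q_0>1$ is a power of $p$, the $w_s$ lie in $\Q^{dJ}$, and $\Theta$ is a subgroup of $\Z^{dJ}$.
\end{theorem}

\begin{lemma}\label{lem:transfer}
If $Y$ is minimal, then $Y(T^{(m)})$ is a leader for all large $m$.
\end{lemma}

\begin{proof}
Otherwise there are $b_m\equiv Y(T^{(m)})$ with $|b_m|<|Y|$ for infinitely many $m$. Split $\supp b_m$ into connected components, joining two points when their distance is at most twice the range of $\delta$. The restriction of $b_m$ to each component lies in $\Xi_p$. Up to translation, there are finitely many connected configurations of bounded weight. So along a subsequence $b_m=\sum_jx^{z_j(m)}h'_j$, with fixed $h'_j\in\Xi_p$ and $\sum_j|h'_j|<|Y|$.

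Let $S$ be the set of integer solutions $(y,z)$ of
$$\sum_jx^{y_j}h_j\;\equiv\;\sum_jx^{z_j}h'_j,$$
and put $\pi(y,z)=y$. Write $\phi(T)=(\phi_j(T))_j=\phi^0+\sum_iT_i\phi^i$. The points $\zeta_m=(\phi(T^{(m)}),z(m))$ lie in $S$. Along a subsequence they lie in a single set \eqref{eq:normal}, with parameters $t_s(m)$. We may also assume that the ratio of any two of the numbers $1$, $T^{(m)}_i$, $t_s(m)$ is constant or tends to $0$ or $\infty$. For each $i$ put $W_i=\sum_s\rho_sw_s$, where the sum is over those $s$ for which $\rho_s=t_s(m)/T_i^{(m)}$ is constant. Each such $\rho_s$ is an integer power of $q_0$.

Read the equation $\pi(\zeta_m)=\phi(T^{(m)})$ modulo the vector space $\pi(\Q\Theta)$. Terms with different rates of growth must cancel separately. So there are $\theta_i\in\Q\Theta$ with $\pi(W_i+\theta_i)=\phi^i$. Choose a power $q$ of $q_0$ such that all $q\rho_s\ge1$, and such that $(t-t')\theta_i\in\Theta$ for all $t,t'\in\TT_q$. Fix $m$ in the subsequence with $T^{(m)}\in\TT_q^k$. For every $T\in\TT_q^k$, the point
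$$\zeta(T)\;=\;\zeta_m+\sum_i\big(T_i-T_i^{(m)}\big)(W_i+\theta_i)$$
lies in \eqref{eq:normal}, and $\pi(\zeta(T))=\phi(T)$. Its $z$-component defines a pattern congruent to $Y$ of weight at most $\sum_j|h'_j|<|Y|$. This is a contradiction.
\end{proof}

\subsection{Additivity and degeneracy}

The first use of patterns is to separate two leaders on so many scales that they cannot interact.

\begin{lemma}\label{lem:add}
Let $a$ and $b$ be leaders and let $v\in\Z^d\setminus\Delta$. There are arbitrarily large integers $t$ such that $a+x^{tv}b$ is a leader of weight $|a|+|b|$.
\end{lemma}

\begin{proof}
Put $J=|a|+|b|+2$ and $k=J^{J+1}$. By Lemma~\ref{lem:transfer}, it suffices to show that $Y=a+x^{(T_1+\dots+T_k)v}b$ is minimal. Let $Y'\equiv Y$ be minimal. Without merging terms, $Y-Y'\equiv0$ is a relation with at most $J$ terms.

Each index $i$ partitions these terms according to the class of $u_{ji}$ modulo $\Q\Delta$, and it separates the two terms of $Y$. There are at most $J^J$ partitions, so one of them occurs for a set $I$ of $J$ indices. We claim that each block of this partition sums to zero in $M$.

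Fix $T\in\TT_q^k$, and let $m_\beta\in M$ be the sum of the block $\beta$. Choose $q$ so that the following holds, as we may by (M2): for $i\in I$, replacing $T_i$ by $qT_i$ multiplies all terms in the block $\beta$, viewed in $M$, by one monomial $\lambda_{\beta,i}$. Then
$$\sum_\beta\Big(\prod_{i\in I'}\lambda_{\beta,i}\Big)m_\beta\;=\;0\qquad\text{for all }I'\subseteq I.$$
Fix a block $\beta_0$, and assign distinct indices $i(\alpha)\in I$ to the blocks $\alpha\ne\beta_0$. Expanding the product gives
$$\sum_\beta\ \prod_{\alpha\ne\beta_0}\big(\lambda_{\beta,i(\alpha)}-\lambda_{\alpha,i(\alpha)}\big)\,m_\beta\;=\;0.$$
Only the summand $\beta=\beta_0$ survives, and its coefficient is injective on $M$ by (M1). This proves the claim.

The terms of $Y'$ in the block of $a$ therefore sum to a pattern congruent to $a$, so their weight is at least $|a|$. The same argument applies to $b$. Hence $|Y'|\ge|a|+|b|$.
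\end{proof}

The second use is to find a class with two leaders. If leaders were unique, they would inherit every symmetry that permutes the scales, and we show that this is too rigid.

\begin{proposition}\label{prop:tie}
There are distinct congruent leaders.
\end{proposition}

\begin{proof}
If $\Delta\ne0$, take a non-zero leader and translate it by a non-zero vector that acts trivially on $M$. So let $\Delta=0$, and suppose that every class has only one leader. By Lemma~\ref{lem:transfer}, congruent minimal patterns are then equal.

Call a pattern in one variable \emph{moving} if it has no term of slope zero. Call a moving pattern $y$ \emph{reduced} if $|y|\le|g|$ for every moving $g$ such that $y-g$ is congruent to a constant.

\smallskip
\emph{Step 1: if $a$ is a leader and $y$ is reduced, then $a+y$ is minimal.}
By primary decomposition, $M$ embeds in a finite sum of quotients $M(\pp)$, one for each associated prime. Some power $\pp^s$ kills $M(\pp)$, and elements outside $\pp$ are injective on it. Let $D_\pp$ be the constant of Lemma~\ref{lem:sep} for $\pp$ and $s$. Choose a multiple $k\ge4$ of $p^e$ with $k>2\max_\pp D_\pp$ and $\binom k2>|a|+k|y|$. Put
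$$Y(T)\;=\;a+y(T_1)+\dots+y(T_k),$$
and let $Y'$ be the minimal pattern congruent to $Y$.

By uniqueness, $Y'$ is invariant under permutations of the variables. It has fewer than $\binom k2$ terms. A $k$-tuple has at least $\binom k2$ distinct rearrangements unless at least $k-1$ of its entries coincide. So every slope of $Y'$ has a \emph{base} $u\in\Q^d$, equal to all its entries except at most one. By symmetry, the terms of base zero sum to $f+\sum_ig(T_i)$, with $f$ constant and $g$ moving. Let $U$ be the set of non-zero bases.

Fix $\pp$, and take the function $\Lambda$ of Lemma~\ref{lem:sep} for $U$, with $r=\sum_T\Lambda(T)\notin\pp$. Choose two disjoint groups of $D_\pp$ variables among $T_2,\dots,T_k$. In $M(\pp)$, sum the relation $Y-Y'\equiv0$ against $\Lambda$ in each group. A term of base $u\ne0$ has the slope entry $u$ throughout at least one of the groups, so it is killed. What remains says that $r^2\big(y(T_1)-g(T_1)\big)$ is independent of $T_1$. Hence $y-g$ is constant in every $M(\pp)$, and so in $M$.

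Since $p^e$ divides $k$, we obtain $\sum_ig(T_i)\equiv\sum_iy(T_i)$. The remaining terms of $Y'$ thus sum to a pattern congruent to $a$. Therefore
$$|Y'|\;\ge\;|a|+k|g|\;\ge\;|a|+k|y|\;=\;|Y|.$$
So $Y$ is minimal. Its subsum $a+y(T_1)$ is minimal too, since a lighter replacement for it would give one for $Y$.

\smallskip
\emph{Step 2: a pattern in one variable with distinct slopes is minimal if all its coefficients $h_j$ are leaders.}
We use induction on the number of terms. Multiplication by $x^{-\phi_1(T)}$ preserves weights and congruences. So we may assume that the pattern is $a+y$, where $a$ is a leader and $y$ is moving. By induction, $y$ is minimal. Choose a reduced $g$ and a leader $b$ with $y\equiv b+g$. By Step 1, $b+g$ is minimal, so $y=b+g$ by uniqueness. Thus $b=0$, and $y=g$ is reduced. By Step 1 again, $a+y$ is minimal.

\smallskip
\emph{Step 3: a contradiction.}
We use the Frobenius construction of fractal operators, as in \cite{Haah13}. By Lemma~\ref{lem:hom}(a), $M$ is killed by some $F\in R\setminus pR$. If $T$ is a power of $p$, then $F(x^T)\in F^T+pR$, so $F(x^T)^e$ kills $M$. Write $F^e=\sum_uc_ux^u$, where some $c_u$ is prime to $p$. Take $h\not\equiv0$, and let $h_u$ be the leader congruent to $c_uh$. The pattern $\sum_ux^{Tu}h_u$ has positive weight and is congruent to zero. This contradicts Step 2.
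\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fracton}]
Let $a\ne b$ be congruent leaders. By the definition of $M$, there are $v_1,\dots,v_r\notin\Delta$ with $\prod_j(x^{v_j}-1)(a-b)\in N$. If $r\ge1$, Lemma~\ref{lem:add} gives $t>0$ such that $(1-x^{tv_1})a$ is a leader of weight $2|a|$. The congruent element $(1-x^{tv_1})b$ has weight at most $2|a|$, so it is a leader too. The two are distinct, because $1-x^{tv_1}$ is injective on finitely supported functions. Since $x^{v_1}-1$ divides $1-x^{tv_1}$, the new pair needs only $r-1$ binomials. After $r$ such steps we have leaders $a\ne b$ with $a-b\in N$.

Fix $v\notin\Delta$. By Lemma~\ref{lem:add}, we can choose $t_1,t_2,\dots$ so that every partial sum of
$$\chi\;=\;\sum_{i\ge1}x^{t_iv}a$$
is a leader, and so that the translates of $\supp a\cup\supp b$ by the $t_iv$ are disjoint. Since $Z_\LM$ is closed, it contains $\chi$. The elements $\nu_i=x^{t_iv}(b-a)$ of $N$ show that $\chi$ is flexible. Now apply Theorem~\ref{thm:general}.
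\end{proof}

\section{Applications}\label{sec:applications}

We apply the results to familiar models and then complete the picture in dimension three.

\subsection{Planar models}

For the abelian quantum doubles and the color code, Theorem~\ref{thm:main}(i) gives the $|G|^2$ and $16$ sectors found in \cite{CNN,CHPP}. It shows that these numbers are the same for all periodic generating sets. It also applies to codes on composite qudits, such as the Pauli models of twisted quantum doubles \cite{Ell}.

Periodicity cannot be dropped. Consider the planar analogue of the biased Ising chain of \cite{CHPP}. The qubits sit on $\Z^2$, the Lagrangian is generated by the $\sigma^z_v$, and $\LM$ consists of $\sigma^z_0$ and the nearest-neighbor products $\sigma^z_v\sigma^z_w$. Let $\chi$ be the classical staircase interface, with spin up exactly where $v_1+v_2\ge0$. It satisfies the bias and breaks one bond in each row and each column. After finitely many spin flips, each row and column still has a broken bond. So $\chi\in Z_\LM$. Flipping the spin at $(j,-j)$ costs no energy for $j\ne0$, and these flips have disjoint supports. Hence $\Gamma_\LM$ is not $T_0$.

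\subsection{The three-dimensional toric code}\label{sec:toric}

Take the usual star and plaquette generators on $\Z^3$. The violated plaquettes form strings on the dual lattice, and $N$ changes these by finite loops. Let $\chi$ satisfy all stars and have one bi-infinite string, with steps alternating between $e_1$ and $e_2$. This is one of the monotone strings of \cite{Vad}.

Give the dual lattice integer coordinates. Each edge crosses exactly one of the planes $v_1+v_2+v_3\in\Z+\frac12$. The string crosses each plane once, and adding a finite loop preserves the parity of the number of crossings. So $\chi\in Z_\LM$. Each pair of steps $e_1e_2$ can be replaced by $e_2e_1$ with a single Pauli operator, at no cost. Hence $\chi$ is flexible, and the standard Hamiltonian violates \cite[Conjecture 5.6]{CHPP}.

\subsection{Fracton models}

For Haah's cubic code \cite{Haah11,Haah13}, the module $Q$ has the direct summand
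$$\Z_2[x^{\pm1},y^{\pm1},z^{\pm1}]\big/(1+x+y+z,\ 1+xy+yz+zx).$$
The ideal is proper and has two generators, so this ring has positive Krull dimension and is infinite. For the X-cube model \cite{VHF}, local operators preserve the parity of the number of violated cubes in each layer, so $Q$ is again infinite. By Theorems~\ref{thm:fracton} and \ref{thm:general}, every periodic stabilizer Hamiltonian of either code has pure ground states that are not orbit states, and factor ground states of types II and III.

\subsection{General three-dimensional codes}

Let $\mathsf T_p$ be the module over $R_p=\Z_p[\Z^3]$ given by
$$\mathsf T_p\;=\;R_p^3\big/R_p\,(x_1-1,\,x_2-1,\,x_3-1).$$
It has rank two. It is generated by the edges $\varepsilon$ of the cubic lattice, and its characters are the divergence-free $\Z_p$-valued flows. Let $\varepsilon^+$ be the edge that follows $\varepsilon$ on the same line. We give $\mathsf T_p$ the generating set formed by all $\varepsilon$ and all $\varepsilon^+-\varepsilon$. These are distinct and non-zero, since a non-trivial relation involves at least six edges. The extra generators penalize changes of direction, an effect similar to that of Hedlund's metric on the three-torus \cite{Hed}.

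\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Lemma~\ref{lem:hom}(c) and Theorems~\ref{thm:main} and \ref{thm:fracton}, it remains to find one periodic $\LM$ with a $T_0$ sector space when $Q$ is finite.

Since $n$ is square-free, $L$ is a direct sum of $R_p$-modules $L_p$ of positive rank. By Lemma~\ref{lem:hom}(a), $\Ext^1_{R_p}(L_p,R_p)$ is finite, of order $p^k$ say, and the higher Ext modules vanish. As $R_p$ is regular, $L_p$ has projective dimension at most one. Passing to a subgroup of $\Z^3$ multiplies ranks by the index. We may thus assume, for all $p\mid n$, that translations act trivially on $\Ext^1_{R_p}(L_p,R_p)$ and that $b=\operatorname{rank}L_p-2k\ge4$.

The dual of a projective resolution $0\to F_1\to F_0\to L_p\to0$ is a presentation of the trivial module $\Z_p^k$. Another presentation is given by $k$ copies of $(x_1-1,x_2-1,x_3-1)\colon R_p^3\to R_p$. The cokernels of the duals of two finite projective presentations of a module agree up to projective summands \cite{AB}. Finitely generated projective $R_p$-modules are free \cite{Swan}. Comparing ranks, we obtain $L_p\oplus R_p^a\cong\mathsf T_p^k\oplus R_p^{b}\oplus R_p^a$ for some $a$.

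Over a commutative Noetherian ring, Bass's theorem \cite[Theorem 9.3]{Bass} allows a finitely generated projective summand to be canceled when one of the remaining modules has a free summand of rank greater than the Krull dimension. Hence
$$L_p\;\cong\;\mathsf T_p^k\oplus R_p^b.$$

Let $\LM$ consist of the generators above in each copy of $\mathsf T_p$, and of the translates of a basis in each free summand. Call $\chi$ \emph{stable} if $c_\LM(\eta,\chi)\ge0$ for all $\eta\in\Xi$. The energy is additive over the summands. So a stable configuration vanishes on the free summands, and Lemma~\ref{lem:flow} shows that there are countably many stable configurations.

If $\chi\in Z_\LM$, then by \eqref{eq:kappa} some $\eta\in\Xi$ minimizes $c_\LM(\eta,\chi)$, and $\chi+\eta$ is stable. Since $\Xi$ is countable, so is $Z_\LM$. A flexible $\chi$ would give uncountably many elements $\chi+\sum_i\epsilon_i\nu_i$ of $Z_\LM$. So $\Gamma_\LM$ is $T_0$ by Theorem~\ref{thm:general}.
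\end{proof}

\begin{remark}
The three-dimensional toric code has $Q\cong\Z_2$, so it falls under Theorem~\ref{thm:three}(ii). The $T_0$ property is therefore not determined by the frustration-free ground state. \hfill$\blacktriangleleft$
\end{remark}

\appendix
\section{Technical lemmas}

The first lemma was used in Proposition~\ref{prop:tie}. Its point is that $D$ does not depend on $U$.

\begin{lemma}\label{lem:sep}
Let $s\ge1$, and let $\pp\ni p$ be a prime of $R$ such that no $x^v$ with $v\ne0$ is a root of unity in $R/\pp$. There is $D$ with the following property. Let $U\subseteq\Q^d\setminus\{0\}$ be finite, and suppose that $(t-q)U\subseteq\Z^d$ for all $t\in\TT_q$. Then there is a finitely supported $\Lambda\colon\TT_q^D\to R$ such that
$$\sum_T\Lambda(T)\;\notin\;\pp,\qquad \sum_T\Lambda(T)\prod_{i=1}^Dx^{(T_i-q)u}\;\in\;\pp^s\quad\text{for all }u\in U.$$
\end{lemma}

\begin{proof}
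Let $K$ be the fraction field of $R/\pp$, and choose a normal projective model of $K$ over $\Z_p$. Let $\mathcal V$ be the finite set of prime divisors along which some $x_j$ has a zero or a pole. The order of vanishing of $x^u$ along $V\in\mathcal V$ extends to a linear form $\ell_V$ on $\Q^d$. For $u\in\Z^d\setminus\{0\}$, the function $x^u$ is transcendental over $\Z_p$, so it has a zero. Hence every non-zero $u\in\Q^d$ satisfies $\ell_V(u)>0$ for some $V$.

Fix $V$. For $u\in U$ with $\ell_V(u)>0$, the sequence $(x^{(t-q)u})_{t\in\TT_q}$ tends to zero in the valuation of $V$. So the constant sequence $1$ is not in the $K$-span of these finitely many sequences. Some finite $K$-linear combination of evaluations therefore kills all of them and does not kill $1$. Clearing denominators and lifting to $R$, we obtain a finitely supported $\lambda_V\colon\TT_q\to R$ with
$$\sum_t\lambda_V(t)\;\notin\;\pp,\qquad\sum_t\lambda_V(t)x^{(t-q)u}\;\in\;\pp\quad\text{for }u\in U\text{ with }\ell_V(u)>0.$$
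Take $D=s|\mathcal V|$, and let $\Lambda$ be the tensor product of $s$ copies of each $\lambda_V$.
\end{proof}

A \emph{bend} of a flow $f$ on the edges of $\Z^3$ is a pair $(\varepsilon,\varepsilon^+)$ with $f(\varepsilon)\ne f(\varepsilon^+)$. The energy of $f$ counts its non-zero edges and its bends.

\begin{lemma}\label{lem:flow}
Only countably many divergence-free $\Z_p$-valued flows on $\Z^3$ have an energy that cannot be lowered by adding a finitely supported divergence-free flow.
\end{lemma}

\begin{proof}
Let $f\ne0$ be such a flow, and let $g$ be its restriction to the edges inside $B_r$. Let $\ell(r)$ be the number of non-zero edges of $g$, and let $\beta(r)$ be the number of bends of $f$ with both edges inside $B_r$. Let $k=k(r)$ be the number of non-zero edges of $f$ with exactly one endpoint in $B_r$. Then $k(r)\le\ell(r+1)-\ell(r)$ and $k(r)=O(r^2)$. The divergence of $g$ sums to zero, and it is supported on a set $S$ of at most $k$ vertices on the surface of $B_r$.

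Let $g'$ be a flow inside $B_r$ with the same divergence as $g$. Suppose that, extended by zero, it has $\ell'$ non-zero edges and $\beta'$ bends. Comparing $f$ with $f-g+g'$ gives
\begin{equation}\label{eq:compare}
\ell(r)+\beta(r)\;\le\;\ell'+\beta'+k .
\end{equation}
We make two choices of $g'$.

First, join $S$ by a tree with $O(r\sqrt k)$ edges, using a grid of spacing $\lceil r/\sqrt k\,\rceil$ on the surface of $B_r$. This tree carries a flow $g'$ with the required divergence; if $k=0$, take $g'=0$. Since $\beta'\le2\ell'$, we obtain $\ell(r)\le Ar\sqrt{k(r)}$ for a constant $A$. Thus $\ell(r)=O(r^2)$ and $\ell(r+1)\ge\ell(r)+\ell(r)^2/(Ar)^2$. For large $r$ it follows that
$$\frac1{\ell(r)}-\frac1{\ell(r+1)}\;\ge\;\frac1{(Ar)^2+\ell(r)}\;\ge\;\frac1{A'r^2}$$
for a constant $A'$. Summing from $r$ to infinity gives $\ell(r)\le A'r$. Hence $k(r)$ is bounded along some sequence $r\to\infty$.

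Second, add multiples of cycles in the support of $g$ until the support is a forest. Its leaves lie in $S$, so it is an edge-disjoint union of at most $2k$ paths, along each of which the flow is constant. Replace each path by a shortest path with the same endpoints, made of at most three straight segments. The resulting flow $g'$ has $\ell'\le\ell(r)$ and $\beta'\le12k$. By \eqref{eq:compare}, $\beta(r)\le13k(r)$.

So $f$ has finitely many bends. Since $\ell(r)=O(r)$, only finitely many lattice lines carry a constant non-zero flow. Hence $f$ is a finite sum of constant flows on segments, rays and lines, and there are countably many such sums.
\end{proof}

\end{document}
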